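\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Ee}{\mathbf E}
\newcommand{\Ff}{\mathscr F}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of LILs for jump processes]{An elementary proof of the laws of the iterated logarithm for symmetric jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kumagai and Wang proved laws of the iterated logarithm (LILs) for the paths, local times and ranges of symmetric jump processes with stable-like heat kernels. We give a short proof that uses only the heat kernel bounds and textbook facts on Markov processes. The existence of the local time, its joint continuity and the bound on its maximum all come from one second moment computation. We also show that the constant in the small time Chung law may depend on the starting point.
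\end{abstract}

\maketitle

\section{Introduction and Setting}\label{s1}

For stable processes, the integral test for upper functions goes back to Khintchine \cite{Kh}, and the Chung-type LIL to Taylor \cite{T}. The limsup and liminf laws for the maximum of the local time are due to Donsker and Varadhan \cite{DV} and Griffin \cite{Gr}, respectively. See \cite{Wee} for L\'evy processes and \cite{FST,BK} for diffusions on fractals. Kim, Kumagai and Wang \cite{KKW} showed that all these laws follow from two-sided heat kernel estimates, with neither independent increments nor exact scaling. The aim of this paper is to simplify the proof of their theorem.

We use their setting. The metric space $(M,d)$ is locally compact, separable and connected, its balls are relatively compact, and $\mu$ is a Radon measure with full support. The process $X=(X_t,\Ff_t,\theta_t,\Pp^x)$ is the Hunt process of a regular symmetric Dirichlet form on $L^2(M,\mu)$ of pure jump type; in particular, the form has no killing part. Its semigroup $(P_t)$ has a symmetric measurable density $p(t,x,y)$ for all starting points $x$ outside a properly exceptional set $\mathscr N$, and the Chapman--Kolmogorov equation holds for these $x$ and $\mu$-a.e.\ $y$. The set $\mathscr N$ will be removed in Proposition \ref{p:feller}.

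A \emph{local time} is a family of continuous additive functionals $l(y,\cdot)$, $y\in M$, such that
\begin{equation}\label{e:occ}
\int_0^t f(X_s)\,ds=\int_M f(y)l(y,t)\,\mu(dy)\qquad\text{for all $t\ge0$ and Borel $f\ge0$.}
\end{equation}
We write $\ell(t):=\log|\log t|$ and
\[
D(t):=\sup_{0\le s\le t}d(X_0,X_s),\qquad L^*(t):=\sup_{y\in M}l(y,t),\qquad R(t):=\mu(X([0,t])).
\]

\begin{theorem}[$\beta$-stable-like processes on $\alpha$-sets]\label{t:main}
Suppose that there are $\alpha,\beta>0$ such that, for all $x,y\in M$ and $r,t>0$,
\[
\mu(B(x,r))\asymp r^\alpha,\qquad p(t,x,y)\asymp t^{-\alpha/\beta}\wedge\frac{t}{d(x,y)^{\alpha+\beta}}.
\]
Then the following hold $\Pp^x$-a.s., for every $x\in M$.
\begin{itemize}
\item[(1)] Let $\varphi$ be positive and non-decreasing. Then $\limsup_{t\to0}D(t)/\varphi(t)$ is $0$ if $\int\varphi(t)^{-\beta}dt$ converges at $0$, and is $\infty$ otherwise. The same is true for $t\to\infty$, with the integral tested at $\infty$.
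\item[(2)] There are deterministic $c_0(x),c_1\in(0,\infty)$ such that
\[
\liminf_{t\to0}\frac{D(t)}{(t/\ell(t))^{1/\beta}}=c_0(x),\qquad
\liminf_{t\to\infty}\frac{D(t)}{(t/\ell(t))^{1/\beta}}=c_1.
\]
\item[(3)] If $\alpha<\beta$, then $X$ has a jointly continuous local time, and there are deterministic $c_2,\dots,c_5\in(0,\infty)$ such that
\begin{align*}
\limsup_{t\to\infty}\frac{L^*(t)}{t^{1-\alpha/\beta}\ell(t)^{\alpha/\beta}}&=c_2,&
\liminf_{t\to\infty}\frac{L^*(t)}{(t/\ell(t))^{1-\alpha/\beta}}&=c_3,\\
\limsup_{t\to\infty}\frac{R(t)}{t^{\alpha/\beta}\ell(t)^{1-\alpha/\beta}}&=c_4,&
\liminf_{t\to\infty}\frac{R(t)}{(t/\ell(t))^{\alpha/\beta}}&=c_5.
\end{align*}
\end{itemize}
The constants $c_1,\dots,c_5$ do not depend on $x$, and $c_0(x)\asymp1$ on $M$.
\end{theorem}

This is \cite[Theorem 1.3]{KKW}, with one correction. There $c_0$ is stated to be independent of $x$, which is false in general; see Example \ref{ex:const}. The form with $c_0(x)$ is also the one in \cite[Theorem 1.2]{CKL2}. As in \cite{KKW}, we prove the theorem for general volume and time scales, so that processes of mixed type are included.

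The proof in \cite{KKW} uses the L\'evy system, H\"older estimates for parabolic functions and lower bounds for Dirichlet heat kernels. For part (3) it also needs a Harnack inequality, sharp estimates of Green functions and hitting probabilities, the Gaussian criterion of Marcus and Rosen \cite{MR} for continuity of local times, and Garsia's lemma on a family of rescaled spaces. Cho, Kim and Lee later obtained (1) and (2) under much weaker hypotheses \cite{CKL1,CKL2}, and treated occupation times in \cite{CKL3}. Their zero-one law again rests on an oscillation estimate for parabolic functions. For resistance forms, Noda \cite{N1} controls local times by a two-point inequality and metric entropy. We know of no proof of (3) in the present setting other than that of \cite{KKW}.

None of these tools is used below. There are two main simplifications.

First, we never compare local times at two different points. We smooth the occupation measure by $P_\eps$ and compare two values of $\eps$ at the same point. The mean of the difference telescopes, so no regularity estimate for $p$ is needed to see that it is small. One more application of $P_\eps$ turns an integral over $M$ into a supremum over $M$. This gives a jointly continuous local time and the right bound on $\Ee^xL^*(t)$ at once, and the only estimate involved is the upper bound on $\sup_{x,y}p(t,x,y)$.

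Second, since the tails of $p$ are polynomial, $p(t,x,\cdot)$ and $p(t,y,\cdot)$ are comparable on the whole space when $d(x,y)\le t^{1/\beta}$. The zero-one law for tail events follows from this in a few lines.

The passage from these estimates to the LILs follows the classical scheme of \cite{Du,Wee,BK,KKW}. We carry it out once, for a general subadditive functional, and indicate the origin of each step where it occurs.

Section \ref{s2} contains the assumptions and the general tools. Sample paths are treated in Section \ref{s3}, and local times and ranges in Section \ref{s4}. In Section \ref{s5} we deduce Theorem \ref{t:main} and give the example on $c_0(x)$. Appendix \ref{sA} proves conservativeness and removes the exceptional set.

The letters $c,C$ stand for positive constants that may vary between occurrences and never depend on space or time variables. The notation $f\asymp g$ means $cg\le f\le Cg$.

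\section{Consequences of the Heat Kernel Estimates}\label{s2}

Call $f:(0,\infty)\to(0,\infty)$ a \emph{scale function} with exponents $0<a\le a'$ if
\[
c\,(r'/r)^{a}\le f(r')/f(r)\le C\,(r'/r)^{a'},\qquad 0<r\le r'.
\]
We will often use that $f(r)\asymp f(r')$ whenever $r\asymp r'$. The following assumption is in force from now on.

\begin{assumption}\label{a:hk}
There are strictly increasing scale functions $V$ and $\phi$, with exponents $d_1\le d_2$ and $d_3\le d_4$ respectively and with $\phi$ continuous, such that $\mu(B(x,r))\asymp V(r)$ and
\[
p(t,x,y)\asymp\frac1{V(\phi^{-1}(t))}\wedge\frac{t}{V(d(x,y))\phi(d(x,y))}
\]
for all $x,y\in M$ and $r,t>0$. Here $V(0)=\phi(0)=0$.
\end{assumption}

The typical sizes of $D(t)$, $R(t)$ and $L^*(t)$ will be
\[
\rho(t):=\phi^{-1}(t),\qquad v(t):=V(\rho(t)),\qquad w(t):=t/v(t).
\]
Both $\rho$ and $v$ are scale functions, and the heat kernel estimate can be written as
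\begin{equation}\label{e:hk}
p(t,x,y)\asymp\frac{t}{(V\phi)\big(\rho(t)\vee d(x,y)\big)}\le\frac1{v(t)}.
\end{equation}

\subsection{Basic estimates and zero-one laws}

\begin{lemma}\label{l:hk}
There is $\delta\in(0,1)$ such that the following hold.
\begin{itemize}
\item[(i)] If $t/2\le s\le t$ and $d(x,y)\le\rho(t)$, then $p(s,x,z)\ge\delta\,p(t,y,z)$ for all $z$.
\item[(ii)] If $d(x,y)\le2\rho(t)$, then $\int_{B(y,\rho(t))}p(t,x,z)\,\mu(dz)\ge\delta$.
\item[(iii)] For all $r,t>0$, $\int_{d(x,z)\ge r}p(t,x,z)\,\mu(dz)\le Ct/\phi(r)$.
\item[(iv)] If $t\le\phi(r)$, then $\int_{d(x,z)>r}p(t,x,z)\,\mu(dz)\ge ct/\phi(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use \eqref{e:hk}. In (i), $\rho(s)\vee d(x,z)\le2(\rho(t)\vee d(y,z))$. In (ii), the integrand is at least $c/v(t)$. In (iii), the annulus $2^kr\le d(x,z)<2^{k+1}r$ contributes at most $Ct/\phi(2^kr)\le C2^{-kd_3}t/\phi(r)$. For (iv), fix $K$ so large that $\mu(B(x,Kr)\setminus B(x,2r))\ge V(r)$ for all $x$ and $r$, and integrate over this annulus.
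\end{proof}

The next statement gives a meaning to ``for every $x\in M$''. It is proved in Appendix \ref{sA}, from Lemma \ref{l:hk}.

\begin{proposition}\label{p:feller}
The heat kernel has a symmetric version that is continuous in $(x,y)$ and satisfies \eqref{e:hk} and the Chapman--Kolmogorov equation everywhere. It is the transition density of a conservative Feller process, which has the same law as $X$ from every point outside a properly exceptional set.
\end{proposition}

Henceforth $X$ is this Feller process, realized on the space of c\`adl\`ag paths in $M$. An event $A$ is a \emph{tail event} if for each $t$ it has the form $\theta_t^{-1}A_t$ for some event $A_t$. The following is \cite[Theorem 2.10]{KKW}. Its proof there, which goes back to \cite{BB}, combines martingale convergence with a H\"older estimate. We replace the latter by Lemma \ref{l:hk}(i).

\begin{theorem}\label{t:01}
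If $A$ is a tail event and $\Pp^y(A)>0$ for some $y$, then $\Pp^x(A)=1$ for all $x$.
\end{theorem}

\begin{proof}
Put $f_n(z):=\Pp^z(A_n)$ and fix $s$. Almost surely, for all integers $n$ so large that $n\ge2s$ and $\rho(n)\ge d(X_s,y)$,
\[
\Pp^x(A\mid\Ff_s)=P_{n-s}f_n(X_s)\ge\delta P_nf_n(y)=\delta\,\Pp^y(A).
\]
Letting $s\to\infty$ along the integers gives $\mathbf 1_A\ge\delta\,\Pp^y(A)>0$, $\Pp^x$-a.s.
\end{proof}

We will use the second Borel--Cantelli lemma in a form that applies at $0$ as well as at $\infty$.

\begin{lemma}\label{l:bc}
Let $(u_k,t_k)$ be disjoint non-empty time intervals, and let $G_k\in\Ff_{t_k}$. If $\Pp^x(G_k\mid\Ff_{u_k})\ge a_k$ for constants $a_k\ge0$ with $\sum a_k=\infty$, then $\Pp^x$-a.s.\ infinitely many $G_k$ occur.
\end{lemma}

\begin{proof}
Condition successively, beginning with the latest interval. This gives $\Pp^x(\bigcap_{k=m}^nG_k^c)\le\prod_{k=m}^n(1-a_k)$, which tends to $0$ as $n\to\infty$.
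\end{proof}

\subsection{Subadditive functionals}

We call an adapted c\`adl\`ag process $Z\ge0$ with $Z_0=0$ \emph{subadditive} if, on every path,
\begin{equation}\label{e:sub}
|Z_{s+t}-Z_s|\le Z_t\circ\theta_s\le Z_s+Z_{s+t},\qquad s,t\ge0.
\end{equation}
Examples are $d(X_0,X_t)$, and $|\int_0^tg(X_s)\,ds|$ for bounded Borel $g$. If $Z$ is subadditive, then so is $\overline Z_t:=\sup_{s\le t}Z_s$.

By \eqref{e:sub}, $|Z_t-Z_{t-s}\circ\theta_s|\le Z_s$ for $t\ge s$. So if $Z_t$ is divided by a normalizing function that tends to infinity, its upper and lower limits as $t\to\infty$ are tail variables. By Theorem \ref{t:01}, \emph{each of them is a.s.\ equal to a constant in $[0,\infty]$ that does not depend on the starting point.}

Part (i) of the next lemma is Ottaviani's inequality. Part (ii) is the usual stopping argument behind inequalities of John--Nirenberg type.

\begin{lemma}\label{l:max}
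Let $t,\lambda>0$ and $x\in M$.
\begin{itemize}
\item[(i)] If $Z$ is subadditive and $\Pp^z(Z_s\ge\lambda)\le1/2$ for all $z\in M$ and $s\le t$, then
\[
\Pp^x(\overline Z_t\ge3\lambda)\le2\,\Pp^x(Z_t\ge\lambda).
\]
\item[(ii)] If $F$ is subadditive, non-decreasing and continuous, and $\Pp^z(F_t\ge\lambda)\le e^{-2}$ for all $z\in M$, then
\[
\Ee^x\big(e^{F_t/\lambda}-e\big)^+\le e^3\,\Pp^x(F_t\ge\lambda).
\]
In particular, $\Ee^xe^{F_t/\lambda}\le e^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T:=\inf\{s:Z_s>2\lambda\}$. On $\{T\le t\}$ we have $Z_t\ge2\lambda-Z_{t-T}\circ\theta_T$. The strong Markov property gives $\Pp^x(Z_t\ge\lambda)\ge\Pp^x(T\le t)/2$.

(ii) For $j\ge1$, let $T$ be the first time at which $F$ equals $j\lambda$. On $\{T\le t\}=\{F_t\ge j\lambda\}$ we have $F_t\le j\lambda+F_t\circ\theta_T$. Hence $\Pp^x(F_t\ge(j+1)\lambda)\le e^{-2}\,\Pp^x(F_t\ge j\lambda)$, and
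\[
\Ee^x\big(e^{F_t/\lambda}-e\big)^+\le\sum_{j\ge1}e^{j+1}\Pp^x(F_t\ge j\lambda)\le\Pp^x(F_t\ge\lambda)\sum_{j\ge1}e^{3-j}.\qedhere
\]
\end{proof}

All upper bounds in parts (2) and (3) of Theorem \ref{t:main} come from the following proposition. Part (i) is a form of \cite[Theorem 3.1]{BK}. Part (ii) abstracts an argument used in \cite{Du} and \cite[Theorems 3.7 and 4.15]{KKW}.

\begin{proposition}\label{p:lil}
Let $F$ be subadditive and non-decreasing, and let $f$ be a scale function. Suppose that for some $\kappa>0$,
\begin{equation}\label{e:tight}
\Pp^x(F_t\ge bf(t))\le Cb^{-\kappa},\qquad x\in M,\ t>0,\ b\ge1.
\end{equation}
\begin{itemize}
\item[(i)] If $F$ is continuous, then for every $x$, $\Pp^x$-a.s.,
\[
\limsup_{t\to\infty}\frac{F_t}{\ell(t)f(t/\ell(t))}\le C.
\]
\item[(ii)] Suppose that there are $K>0$ and $q\in(0,1)$ such that
\begin{equation}\label{e:small}
\Pp^x(F_{ns}\le Kf(s))\ge q^n,\qquad x\in M,\ s>0,\ n=1,2,\dots.
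\end{equation}
Then for every $x$, $\Pp^x$-a.s., $\liminf F_t/f(t/\ell(t))\le C$, both as $t\to0$ and as $t\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Fix $b$ such that the right side of \eqref{e:tight} is at most $e^{-2}$. For $k\ge2$, let $n:=\lceil\log k\rceil$, $s:=e^k/n$ and $\lambda:=bf(s)$. Since $F_{ns}\le\sum_{i<n}F_s\circ\theta_{is}$, Lemma \ref{l:max}(ii) and the Markov property give $\Ee^xe^{F_{ns}/\lambda}\le e^{2n}$. Thus $\Pp^x(F_{e^k}\ge4n\lambda)\le e^{-2n}\le k^{-2}$. So a.s., for all large $k$ and all $t\in[e^{k-1},e^k]$,
\[
F_t\le4n\lambda\le C\ell(t)f(t/\ell(t)).
\]

(ii) Take $t_k:=e^{-k^2}$ for the limit at $0$, and $t_k:=e^{k^2}$ for the limit at $\infty$. For large $k$, put
\[
u_k:=e^{-k}t_k,\qquad n_k:=\Big\lfloor\frac{\log k}{\log(1/q)}\Big\rfloor,\qquad s_k:=\frac{t_k}{n_k}\asymp\frac{t_k}{\ell(t_k)}.
\]
The intervals $(u_k,t_k)$ are disjoint. By \eqref{e:small}, the event $\{F_{t_k-u_k}\circ\theta_{u_k}\le Kf(s_k)\}$ has conditional probability at least $q^{n_k}\ge1/k$ given $\Ff_{u_k}$. By Lemma \ref{l:bc} it occurs infinitely often. Next, $f(s_k)/f(u_k)\ge c(e^k/n_k)^a$ for some $a>0$, so \eqref{e:tight} and the first Borel--Cantelli lemma show that $F_{u_k}\le f(s_k)$ for all large $k$. By subadditivity, $F_{t_k}\le(K+1)f(s_k)$ infinitely often.
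\end{proof}

\section{Laws of the Iterated Logarithm for Sample Paths}\label{s3}

\subsection{The integral test}

\begin{lemma}\label{l:D}
For all $x\in M$ and $r,t>0$,
\[
\Pp^x(D(t)\ge r)\le Ct/\phi(r),\qquad\Pp^x(D(t)\le r)\le e^{-ct/\phi(r)}.
\]
In particular, \eqref{e:tight} holds for $(F,f)=(D,\rho)$.
\end{lemma}

\begin{proof}
The first bound is trivial unless $t/\phi(r)$ is small. In that case it follows from Lemma \ref{l:hk}(iii) and Lemma \ref{l:max}(i) with $\lambda=r/3$. For the second, cut $[0,t]$ into $n$ equal parts, with $t/n\le\phi(2r)$. If $D(t)\le r$, then $d(X_{it/n},X_{(i+1)t/n})\le2r$ for all $i<n$. By Lemma \ref{l:hk}(iv), this has probability at most $(1-ct/(n\phi(2r)))^n\le e^{-ct/\phi(2r)}$.
\end{proof}

\begin{theorem}\label{t:test}
Let $\varphi$ be positive and non-decreasing, and let $x\in M$. Then $\Pp^x$-a.s., $\limsup_{t\to0}D(t)/\varphi(t)$ is $0$ if $\int dt/\phi(\varphi(t))$ converges at $0$, and is $\infty$ otherwise. The corresponding statement at $\infty$ also holds.
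\end{theorem}

\begin{proof}
Let $t_k:=2^{-k}$ or $t_k:=2^k$, according to the case. By monotonicity, the integral converges if and only if $S:=\sum_kt_k/\phi(\varphi(t_k))$ is finite.

Suppose that $S<\infty$, and let $\eps>0$. By Lemma \ref{l:D}, a.s.\ $D(2t_k)<\eps\varphi(t_k)$ for all large $k$. For these $k$ we have $D(t)\le\eps\varphi(t)$ on $[t_k,2t_k]$.

Suppose that $S=\infty$, and let $K>0$. By Lemma \ref{l:D}, the event
\[
G_k:=\{D(t_k/2)\circ\theta_{t_k/2}>K\varphi(t_k)\}
\]
has conditional probability at least $1-\exp(-ct_k/\phi(K\varphi(t_k)))$ given $\Ff_{t_k/2}$. These numbers are not summable, so infinitely many $G_k$ occur, by Lemma \ref{l:bc}. On $G_k$ we have $2D(t_k)>K\varphi(t_k)$.
\end{proof}

\subsection{Chung-type laws}

The next lemma makes the process follow a prescribed chain of points. We use it here with a constant chain, and in Section \ref{s4} with a shortest chain.

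\begin{lemma}\label{l:tube}
Let $s>0$, and let $z_0,\dots,z_n\in M$ satisfy $d(z_i,z_{i+1})\le\rho(s)$. Let $H\in\Ff_s$ satisfy $\Pp^z(H)\ge1-\delta/2$ for all $z$. Then
\[
\Pp^{z_0}\big(X_{is}\in B(z_i,\rho(s))\text{ and }\theta_{is}\omega\in H\text{ for all }0\le i<n\big)\ge(\delta/2)^n.
\]
\end{lemma}

\begin{proof}
If $z\in B(z_i,\rho(s))$, then $\Pp^z(H\cap\{X_s\in B(z_{i+1},\rho(s))\})\ge\delta/2$ by Lemma \ref{l:hk}(ii). Apply the Markov property at the times $is$.
\end{proof}

\begin{theorem}\label{t:chung}
There are constants $c_0(x)\asymp1$ and $c_1\in(0,\infty)$ such that for every $x$, $\Pp^x$-a.s.,
\[
\liminf_{t\to0}\frac{D(t)}{\rho(t/\ell(t))}=c_0(x),\qquad\liminf_{t\to\infty}\frac{D(t)}{\rho(t/\ell(t))}=c_1.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{l:D}, for a large fixed $K$ we can apply Lemma \ref{l:tube} with $H=\{D(s)\le K\rho(s)\}$ and all $z_i=x$. This gives $\Pp^x(D(ns)\le(K+1)\rho(s))\ge(\delta/2)^n$. By Proposition \ref{p:lil}(ii), both lower limits are at most $C$.

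Now let $t_k:=e^{-k}$ or $t_k:=e^k$, and $r_k:=\rho(\eps t_k/\log k)$. For a small fixed $\eps$, Lemma \ref{l:D} gives $\Pp^x(D(t_k)\le r_k)\le k^{-2}$. So a.s., for all large $k$ and all $t\in[t_k,et_k]$, we have $D(t)\ge r_k\ge c\rho(t/\ell(t))$.

The limit at $0$ is deterministic for each $x$ by Blumenthal's zero-one law. The limit at $\infty$ is deterministic and independent of $x$ by Theorem \ref{t:01}.
\end{proof}

\section{Laws of the Iterated Logarithm for Local Times and Ranges}\label{s4}

In this section we add the following condition, as in \cite[Section 4]{KKW}.

\begin{assumption}\label{a:rec}
The exponents in Assumption \ref{a:hk} satisfy $d_2<d_3$.
\end{assumption}

Then $w$ is a scale function with lower exponent $1-d_2/d_3$. In particular,
\begin{equation}\label{e:green}
\int_0^tp(u,x,y)\,du\le C\int_0^t\frac{w(u)}u\,du\le Cw(t).
\end{equation}

\subsection{Construction of the local time}

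For $\eps>0$, set
\[
l_\eps(y,t):=\int_0^tp(\eps,X_s,y)\,ds.
\]
This function is jointly continuous in $(y,t)$, and it is Lipschitz in $t$ with constant $C/v(\eps)$.

The following lemma is the main estimate of the paper. Its first step is the classical way of bounding an additive functional by its potential; see \cite[Chapter IV]{BG}, and \cite{N2} for a recent version. Its last step is modelled on the semigroup proof of the Sobolev embedding.

\begin{lemma}\label{l:key}
There is $\eta>0$ such that for all $x\in M$ and $0<\eps\le t$, the random variable $\Delta:=\sup_{y\in M,\,s\le t}|l_{4\eps}(y,s)-l_{2\eps}(y,s)|$ satisfies
\[
\Ee^x\Delta\le Cw(t)(\eps/t)^\eta.
\]
\end{lemma}

\begin{proof}
For $z\in M$, put $g_z:=p(3\eps,\cdot,z)-p(\eps,\cdot,z)$ and
\[
A^z_s:=\int_0^sg_z(X_u)\,du,\qquad F^z_s:=\sup_{u\le s}|A^z_u|,\qquad G(x,z):=\int_0^{4t}p(u,x,z)\,du.
\]
Then $\int G(x,z)\,\mu(dz)=4t$, and $G(x,z)\le Cw(t)$ by \eqref{e:green}.

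\emph{Step 1: two moments.} Let $s\le t$. By the Chapman--Kolmogorov equation,
\begin{align*}
\Ee^xA^z_s&=\int_0^s\big(p(u+3\eps,x,z)-p(u+\eps,x,z)\big)\,du\\
&=\int_{s+\eps}^{s+3\eps}p(u,x,z)\,du-\int_\eps^{3\eps}p(u,x,z)\,du.
\end{align*}
Hence $|\Ee^xA^z_s|\le C\eps/v(\eps)=Cw(\eps)$ for all $x$. Since $(A_s^z)^2=2\int_0^sg_z(X_u)(A^z_s-A^z_u)\,du$, the Markov property gives
\begin{align*}
\Ee^x(A^z_s)^2&=2\,\Ee^x\int_0^sg_z(X_u)\,\Ee^{X_u}[A^z_{s-u}]\,du\\
&\le Cw(\eps)\int_0^s\big(p(u+3\eps,x,z)+p(u+\eps,x,z)\big)\,du\le Cw(\eps)G(x,z).
\end{align*}

\emph{Step 2: an exponential moment.} Let $\lambda:=K\sqrt{w(\eps)w(t)}$. By Chebyshev's inequality, for all $x,z\in M$ and $s\le t$,
\[
\Pp^x(|A^z_s|\ge\lambda/3)\le\frac{C\,G(x,z)}{K^2w(t)}\le\frac{C}{K^2}.
\]
Fix $K$ so that the last bound is at most $e^{-2}/2$. By Lemma \ref{l:max}(i), $\Pp^x(F^z_t\ge\lambda)\le2\,\Pp^x(|A^z_t|\ge\lambda/3)\le e^{-2}$ for all $x$. Lemma \ref{l:max}(ii) now yields
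\begin{equation}\label{e:exp}
\Ee^x\big(e^{F^z_t/\lambda}-e\big)^+\le C\,G(x,z)/w(t).
\end{equation}

\emph{Step 3: the supremum over $M$.} By the Chapman--Kolmogorov equation again,
\[
l_{4\eps}(y,s)-l_{2\eps}(y,s)=\int_MA^z_s\,p(\eps,y,z)\,\mu(dz).
\]
The measure $p(\eps,y,z)\,\mu(dz)$ is a probability measure with density at most $C/v(\eps)$. So Jensen's inequality gives
\[
e^{\Delta/\lambda}\le\sup_y\int_Me^{F^z_t/\lambda}p(\eps,y,z)\,\mu(dz)\le e+\frac C{v(\eps)}\int_M\big(e^{F^z_t/\lambda}-e\big)^+\mu(dz).
\]
Taking expectations and using \eqref{e:exp}, we obtain
\[
\Ee^xe^{\Delta/\lambda}\le e+\frac{Ct}{v(\eps)w(t)}=e+C\,\frac t\eps\,\frac{w(\eps)}{w(t)}\le\frac{Ct}\eps.
\]
Thus $\Ee^x\Delta\le\lambda\log(Ct/\eps)$. Since $\lambda\le Cw(t)(\eps/t)^{(1-d_2/d_3)/2}$, the lemma holds with $\eta=(1-d_2/d_3)/4$.
\end{proof}

\begin{proposition}\label{p:lt}
The process $X$ has a jointly continuous local time, and $l(\cdot,t)$ vanishes outside the closure of $X([0,t])$. The functional $L^*$ is subadditive, non-decreasing and continuous, and
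\[
\Ee^xL^*(t)\le Cw(t),\qquad x\in M,\ t>0.
\]
In particular, \eqref{e:tight} holds for $(F,f)=(L^*,w)$.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be the set of paths on which $l_{2^{-k}}$ converges uniformly on $M\times[0,t]$ for every $t$, and call the limit $l$. The bound in Lemma \ref{l:key} is summable over dyadic $\eps\le t$, so $\Pp^x(\Omega_0)=1$ for all $x$. The identity
\[
l_\eps(y,s+t)=l_\eps(y,s)+l_\eps(y,t)\circ\theta_s
\]
shows that $\theta_s\Omega_0\subset\Omega_0$. We may therefore take $\Omega_0$ as the sample space, and then $l$ satisfies the same identity on every path. As $l\ge0$, it follows that $L^*$ is subadditive and non-decreasing. Both $l$ and $L^*$ are continuous, by uniform convergence.

For $f\in C_c(M)$ we have $\int f(y)l_\eps(y,t)\,\mu(dy)=\int_0^tP_\eps f(X_s)\,ds$. Letting $\eps=2^{-k}\to0$ gives \eqref{e:occ} for these $f$, and hence for all Borel $f\ge0$. By \eqref{e:occ}, $l(\cdot,t)=0$ a.e.\ outside the closure of $X([0,t])$. By continuity it vanishes everywhere on this open set.

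Finally, let $\eps_0$ be the integer power of $2$ that lies in $(t/2,t]$. Then $l_{4\eps_0}(y,t)\le Ct/v(t)=Cw(t)$ for all $y$. Summing Lemma \ref{l:key} over $\eps=2^{-j}\eps_0$, $j\ge0$, gives the bound on $\Ee^xL^*(t)$.
\end{proof}

\begin{remark}
The convergence also holds in $L^1(\Pp^x)$, so $\Ee^xl(y,t)=\int_0^tp(s,x,y)\,ds>0$. Moreover, $l(y,\cdot)$ is a local time at $y$ in the sense of \cite[Section V.3]{BG}, which is the definition used in \cite{KKW}. Indeed, let $T:=\inf\{t:l(y,t)>0\}$. By Proposition \ref{p:lt} and right continuity of the paths, $\Pp^z(T=0)=0$ for $z\ne y$. The event $\{T<\infty\}$ has positive probability, and $T\circ\theta_T=0$ on it. The strong Markov property then forces $\Pp^y(T=0)=1$.
\end{remark}

\subsection{The maximum of the local time and the range}

The set $X([0,t])$ differs from its closure by at most countably many left limits, and $\mu$ has no atoms. So $R(t)$ is also the measure of the closure. From \eqref{e:occ} with $f=1$, Proposition \ref{p:lt} and the volume bound, we get
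\begin{equation}\label{e:dual}
t\le L^*(t)R(t),\qquad R(t)\le CV(D(t)).
\end{equation}
The functional $R$ is subadditive and non-decreasing. It is continuous, because the diameters of $X([t-h,t))$ and $X([t,t+h])$ tend to $0$ with $h$. For large $b$, the inequality $R(t)\ge bv(t)$ implies $D(t)\ge cb^{1/d_2}\rho(t)$, by \eqref{e:dual}. So Lemma \ref{l:D} shows that \eqref{e:tight} holds for $(F,f)=(R,v)$.

It remains to prove \eqref{e:small} for $L^*$. As in \cite{Wee,BK,KKW}, we keep the local time small by pushing the process along a chain of balls. A chain with the fewest steps has the required separation, and replaces the construction in \cite[Proposition A.4]{KKW}.

\begin{lemma}\label{l:smallL}
For all $x\in M$, $s>0$ and $n\ge1$, $\Pp^x(L^*(ns)\le Cw(s))\ge(\delta/2)^n$.
\end{lemma}

\begin{proof}
Let $r:=\rho(s)$. The points that can be joined to $x$ by a finite chain with steps of length at most $r$ form an open and closed set, which is therefore all of $M$. Since $V$ is unbounded, there is a point at distance more than $nr$ from $x$. Join $x$ to it by such a chain $x=z_0,\dots,z_m$ with $m$ minimal. Then $m>n$, and $d(z_i,z_j)>r$ whenever $|i-j|\ge2$. So no point lies in more than two of the balls $B(z_i,r/2)$.

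By Lemma \ref{l:D} and Proposition \ref{p:lt}, for a large fixed $K$ we can apply Lemma \ref{l:tube} with
\[
H=\{D(s)\le Kr,\ L^*(s)\le Kw(s)\}.
\]
On the event in that lemma, consider $l(y,ns)=\sum_{i<n}l(y,s)\circ\theta_{is}$ for any $y\in M$. Each term is at most $Kw(s)$. The $i$th term vanishes unless $d(y,z_i)\le(K+1)r$, in which case $B(z_i,r/2)\subset B(y,(K+2)r)$. Comparing volumes, we see that the number of non-zero terms is at most $CV((K+2)r)/V(r/2)\le C$.
\end{proof}

\begin{theorem}\label{t:local}
There are constants $c_2,\dots,c_5\in(0,\infty)$ such that for every $x$, $\Pp^x$-a.s.,
\begin{align*}
\limsup_{t\to\infty}\frac{L^*(t)}{\ell(t)\,w(t/\ell(t))}&=c_2,&
\liminf_{t\to\infty}\frac{L^*(t)}{w(t/\ell(t))}&=c_3,\\
\limsup_{t\to\infty}\frac{R(t)}{\ell(t)\,v(t/\ell(t))}&=c_4,&
\liminf_{t\to\infty}\frac{R(t)}{v(t/\ell(t))}&=c_5.
\end{align*}
\end{theorem}

\begin{proof}
The denominators tend to infinity. So, by Theorem \ref{t:01}, the four limits are constants in $[0,\infty]$ that do not depend on $x$. Proposition \ref{p:lil}(i) gives $c_2,c_4<\infty$. Lemma \ref{l:smallL} and Proposition \ref{p:lil}(ii) give $c_3<\infty$. Theorem \ref{t:chung} and the second inequality in \eqref{e:dual} give $c_5<\infty$.

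Positivity follows as in \cite{KKW}. Since $v(s)w(s)=s$, the first inequality in \eqref{e:dual} can be written in two ways:
\[
\frac{L^*(t)}{\ell(t)\,w(t/\ell(t))}\cdot\frac{R(t)}{v(t/\ell(t))}
=\frac{L^*(t)}{w(t/\ell(t))}\cdot\frac{R(t)}{\ell(t)\,v(t/\ell(t))}\ge1.
\]
Hence $c_2c_5\ge1$ and $c_3c_4\ge1$.
\end{proof}

\section{Examples: Stable-Like Processes}\label{s5}

Theorems \ref{t:test} and \ref{t:chung} apply to the jump processes of mixed type in \cite{CK} whose heat kernels satisfy Assumption \ref{a:hk}, and so does Theorem \ref{t:local} when $d_2<d_3$. The case of pure powers is the theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $V(r)=r^\alpha$ and $\phi(r)=r^\beta$. Then $\rho(t)=t^{1/\beta}$, $v(t)=t^{\alpha/\beta}$ and $w(t)=t^{1-\alpha/\beta}$, and Assumption \ref{a:rec} reads $\alpha<\beta$. Part (1) is Theorem \ref{t:test}, part (2) is Theorem \ref{t:chung}, and part (3) consists of Proposition \ref{p:lt} and Theorem \ref{t:local}.
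\end{proof}

\begin{example}\label{ex:const}
The function $c_0(x)$ need not be constant. Let $X$ be the symmetric $\beta$-stable process on $\R$, with $0<\beta<2$, and let $\mu$ be Lebesgue measure. For the Euclidean metric, Theorem \ref{t:main} applies with $\alpha=1$. By translation invariance, $c_0(x)$ equals a single constant $c_*\in(0,\infty)$.

Keep $X$ and $\mu$, but use the metric $d(x,y):=|\psi(x)-\psi(y)|$, where $\psi(x)=x$ for $x\le0$ and $\psi(x)=2x$ for $x\ge0$. Since $|x-y|\le d(x,y)\le2|x-y|$, all the hypotheses still hold. A path started at $x\ne0$ keeps its sign for a positive time. Therefore $c_0(x)=c_*$ for $x<0$, while $c_0(x)=2c_*$ for $x>0$.
\end{example}

\appendix

\section{Conservativeness and the Exceptional Set}\label{sA}

\begin{proof}[Proof of Proposition \ref{p:feller}]
Let $\zeta$ be the lifetime of $X$. We use the standard fact that, when the Dirichlet form has no killing part, $\Pp^x(\zeta<\infty,\,X_{\zeta-}\in M)=0$ for quasi-every $x$; see \cite[Sections 4.5 and 5.3]{FOT}. After enlarging $\mathscr N$, this holds on $M_0:=M\setminus\mathscr N$. The set $M_0$ has full measure, so it is dense.

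\emph{Step 1: conservativeness.} This is a variant of the argument in \cite[Proposition 3.1]{CKW}. By Lemma \ref{l:hk}(ii), $\Pp^x(\zeta>t)\ge\delta$ for all $t$, so $\Pp^x(\zeta=\infty)\ge\delta$ on $M_0$. Let $x\in M_0$, and let $\tau_n$ be the exit time from $B(x,n)$. Since this ball is relatively compact, $\tau_n<\zeta$ a.s.\ on $\{\zeta<\infty\}$. By the strong Markov property,
\[
\delta\,\Pp^x(\zeta\le t)\le\delta\,\Pp^x(\tau_n\le t,\ \tau_n<\zeta)\le\Pp^x(\tau_n\le t,\ \zeta=\infty).
\]
A path with infinite lifetime is bounded on $[0,t]$, so the right side tends to $0$ as $n\to\infty$. Thus $\zeta=\infty$ a.s.

\emph{Step 2: continuity.} We use a Doeblin-type contraction. Let $\omega_t(r)\le1$ be the supremum of $|P_tf(x)-P_tf(y)|$ over Borel $f$ with $0\le f\le1$ and over $x,y\in M_0$ with $d(x,y)\le r$. Take such $f,x,y$, and suppose that $s:=\phi(r)<t$. By Lemma \ref{l:hk}(i) and Step 1,
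\[
p(s,x,z)\,\mu(dz)=\delta\,p(s,y,z)\,\mu(dz)+(1-\delta)\,\nu(dz)
\]
for a probability measure $\nu$ on $M_0$. With $h:=P_t(P_{t-s}f)$, we get
\[
P_{2t}f(x)-P_{2t}f(y)=(1-\delta)\iint\big(h(z)-h(z')\big)\,\nu(dz)\,p(s,y,z')\,\mu(dz').
\]
Let $K\ge1$. If $z\in B(x,Kr)$ and $z'\in B(y,Kr)$ lie in $M_0$, then $|h(z)-h(z')|\le\omega_t((2K+1)r)$. Since $(1-\delta)\nu\le p(s,x,\cdot)\mu$, Lemma \ref{l:hk}(iii) shows that the other pairs contribute at most $C\phi(r)/\phi(Kr)$. Hence
\[
\omega_{2t}(r)\le(1-\delta)\,\omega_t((2K+1)r)+CK^{-d_3}.
\]
Letting $r\to0$ and then $K\to\infty$ gives $\omega_{2t}(0+)\le(1-\delta)\,\omega_t(0+)$ for every $t>0$. So $\omega_t(0+)\le(1-\delta)^n\omega_{t/2^n}(0+)\le(1-\delta)^n$ for all $n$, and $\omega_t(0+)=0$. In other words, $x\mapsto p(t,x,\cdot)$ is uniformly continuous from $M_0$ to $L^1(\mu)$.

\emph{Step 3: extension.} Since $p(t/2,\cdot,\cdot)$ is bounded, the symmetric function
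\[
\tilde p(t,x,y):=\int_Mp(t/2,x,z)\,p(t/2,y,z)\,\mu(dz)
\]
is uniformly continuous on $M_0\times M_0$, and it extends continuously to $M\times M$. For $x\in M_0$ we have $\tilde p(t,x,\cdot)=p(t,x,\cdot)$ a.e. By density, $\tilde p$ satisfies \eqref{e:hk} everywhere, and hence also Lemma \ref{l:hk}. The Chapman--Kolmogorov equation and the identity $\int\tilde p(t,x,y)\,\mu(dy)=1$ extend to all points by dominated convergence, with the majorant supplied by Lemma \ref{l:hk}(i).

For $f\in C_c(M)$, the function $\int\tilde p(t,\cdot,y)f(y)\,\mu(dy)$ is continuous, and it vanishes at infinity by \eqref{e:hk}. By Lemma \ref{l:hk}(iii), it converges uniformly to $f$ as $t\to0$. So $\tilde p$ defines a conservative Feller semigroup, and hence a Hunt process \cite[Theorem I.9.4]{BG}. Started in $M_0$, this process has the same finite-dimensional distributions as $X$.
\end{proof}

\end{document}
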